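# Spin Gap and First Order Transition between Singlet and Nematic Mott States of Spin-One Bosons in High Dimensional Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transition between spin singlet and nematic Mott states is first order on the hypercubic lattice in every sufficiently large finite dimension $d$, with all quantum fluctuations included. The proof covers the large-$N$ rotor Hamiltonian of Snoek and Zhou ($N$ being the even number of atoms per site) and its quadrupolar counterpart at every finite even $N$. Below a single critical coupling the order parameter is exactly zero, nematic correlations decay exponentially, and the spin gap is at least $1.8E_s$. At that coupling the order parameter and the exchange energy jump, and above it there is nematic long range order. We also determine the limits of the critical coupling and of the spin gap as $d\to\infty$.

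## I. INTRODUCTION

Bosonic atoms in a deep optical lattice localize into a Mott insulator [1]. For spin-one atoms with antiferromagnetic interactions at even filling, the on-site energy favors a singlet on each site, while virtual exchange favors a common spin axis. The two outcomes are the spin singlet Mott insulator (SSMI) and the nematic Mott insulator (NMI) [2].

Snoek and Zhou [3] and Imambekov, Lukin and Demler [4] studied the transition with product wave functions and found it to be first order. The barrier between the two states is low, and Ref. [3] left the effect of fluctuations open. The phase diagram has since been examined by Monte Carlo, exact diagonalization and dynamical mean field methods [5,6].

Several related facts are known rigorously. The ground state of a finite system with an even number of atoms is a singlet [7]. Infrared bounds [8,9] give long range order in rotor and spin-one models in suitable ranges of couplings [10]. The Bose–Hubbard energy approaches its mean field value at infinite coordination number [11]. These results do not fix the order of a transition in finite dimension.

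The closest work is that of Biskup and Chayes [12], who proved a first order transition for *classical* nematics in high dimensions. They note that their method does not show that the order parameter vanishes on the whole disordered side.

In this article we treat the quantum problem at zero temperature and control both sides up to the transition. The main step shows that a small order parameter must be zero and must be accompanied by a spin gap. It combines Gaussian domination [8], a parity expansion of the kind used for Ising models [13], and a multiscale scheme from dependent percolation [14]. The new ingredient is an operator estimate on parity lines whose constants are sharp at large $d$.

The scope has two limits. We do not compute the required dimension, so nothing is claimed for $d=2,3$. At finite $N$ we keep only the quadrupolar part of the exchange; for the rotor Hamiltonian of Ref. [3] nothing is omitted.

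Section II gives the setting. Section III states the theorem and derives it from two fluctuation estimates, which are proved in the appendices. Section IV lists what remains open.

## II. ALGEBRA AND SETTING

### A. The effective Hamiltonian

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and let $z=2d$. For finite even $N$, each site holds $N$ bosons in Cartesian modes $\psi_\alpha$, $\alpha=1,2,3$. For $N=\infty$, each site carries an even function of a director $\mathbf n\in S^2$, and $\mathbf S^2$ is minus the spherical Laplacian. In the two cases set

$$\hat Q_{\alpha\beta}=\frac{\psi^\dagger_\alpha\psi_\beta+\psi^\dagger_\beta\psi_\alpha}{2N},\qquad \hat Q_{\alpha\beta}=n_\alpha n_\beta .$$

Let $Q=(Q^1,\dots,Q^5)$ be the components of $\hat Q$ in an orthonormal basis of symmetric traceless matrices, with $Q^1=\sqrt2\hat Q_{12}$ and $Q^2=\sqrt2\hat Q_{13}$. In units of the on-site spin energy $E_s$,

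$$H=\sum_x\mathbf S_x^2-\frac Jz\sum_{\langle xy\rangle}Q_x\cdot Q_y-B\cdot\sum_xQ_x .\tag{1}$$

Here $J>0$ and each bond is counted once. The auxiliary field satisfies $|B|\le1$ and is zero unless stated otherwise.

For $N=\infty$ we have $Q_x\cdot Q_y=(\mathbf n_x\cdot\mathbf n_y)^2-\frac13$, so Eq. (1) is the rotor Hamiltonian of Ref. [3]. At finite $N$ the full second order exchange is proportional to $Q_x\cdot Q_y+\mathbf S_x\cdot\mathbf S_y/2N^2$. The omitted second term has zero expectation in the trial states of Ref. [3]. The variational energies given there correspond to $\eta=J/2$ for $N=\infty$ and $\tilde\eta=J/8$ for $N=2$.

Positive constants $c,C$ are independent of $d,N,J,L$. The symbol $o(1)$ refers to $L\to\infty$ with everything else fixed.

### B. Algebras

For $v\in\mathbb R^5$ we have $\|v\cdot Q\|\le|v|$. If $f$ is real and $X=\sum_xf_xQ_x^a$, then

$$\|[X,[H,X]]\|\le C(1+J)\sum_xf_x^2 .\tag{2}$$

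Only the on-site term needs comment. The commutator $[S^\alpha,Q^a]$ is a combination of components of $Q$. At finite $N$, $\|[Q^a,Q^b]\|\le2/N$ compensates for $\|S^\alpha\|\le N$. At $N=\infty$ the components of $Q$ commute.

### C. The on-site problem

The kernel of $\mathbf S^2$ is spanned by the singlet $|0\rangle$, with projector $\Pi_0$, and $\mathbf S^2\ge6(1-\Pi_0)$. Expanding $(\psi_\alpha^\dagger\psi_\alpha^\dagger)^{N/2}$ shows that, in the singlet, $\psi_3^\dagger\psi_3/2$ is beta-binomial with parameters $(N/2;\frac12,1)$. For $N=\infty$, $n_3$ is uniform on $[-1,1]$. The unit component $Q^{\rm u}=\sqrt{3/2}\,(\hat Q_{33}-\frac13)$ therefore has mean zero, and its second and third moments are

$$\kappa=\frac2{15}\Big(1+\frac3N\Big),\qquad \kappa_3=\Big(\frac32\Big)^{3/2}\frac{16}{945}\Big(1+\frac3N\Big)\Big(1+\frac3{2N}\Big).$$

The five states $|a\rangle=\kappa^{-1/2}Q^a|0\rangle$ are orthonormal and have $\mathbf S^2=6$.

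Define

$$J_*=\inf_\rho\frac{2\rho(\mathbf S^2)}{|\rho(Q)|^2},\qquad J_s=\frac3\kappa,\qquad \Delta_0(J)=6\sqrt{1-J/J_s},\tag{3}$$

where $\rho$ runs over one-site states with $\rho(Q)\ne0$. These are the mean field transition point, the mean field stability limit of the singlet, and the gap in the harmonic approximation (compare Refs. [3,4]).

For the state $(1+tQ^{\rm u})|0\rangle$, the ratio in Eq. (3) is at most $12\kappa(1+\kappa t^2)/(2\kappa+\kappa_3t)^2$. The minimum of this expression is $J_s/(1+\kappa_3^2/4\kappa^3)$, and $\kappa_3^2/4\kappa^3\ge5/49$ for every $N$.

Conversely, if $p=\rho(1-\Pi_0)$, then $|\rho(Q)|\le2\sqrt{\kappa p}+p$. The ratio is thus at least $12/(2\sqrt\kappa+\sqrt p)^2$. Together these give

$$\tfrac52<J_*\le\tfrac{49}{54}J_s .\tag{4}$$

The same lower bound shows that states approaching the infimum have $p\ge c$, and hence $|\rho(Q)|\ge c$.

### D. Positivity and the ground state

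For finite $N$, let $\mathcal C$ be the cone of vectors with nonnegative coefficients in the Cartesian occupation basis. For $N=\infty$, let it be the closure of the polynomials with nonnegative coefficients that are even in each $\mathbf n_x$. Inner products between vectors of $\mathcal C$ are nonnegative.

Every $\hat Q_{x,\alpha\beta}$ preserves $\mathcal C$. So does $e^{-t\mathbf S_x^2}$: at finite $N$ we have $-\mathbf S^2=\psi_\alpha^\dagger\psi_\alpha^\dagger\psi_\beta\psi_\beta-N(N+1)$, and on homogeneous polynomials of degree $k$ we have $-\mathbf S^2=\nabla^2-k(k+1)$.

Let $E_L$ be the ground state energy. For $B=(b,0,0,0,0)$ with $b\ge0$, there is a translation invariant ground state $\Psi\in\mathcal C$. To obtain it, apply $e^{-t(H-E_L)}$ to the sum of all basis vectors, or to the constant function, and let $t\to\infty$. We write $\langle\cdot\rangle$ for ground state expectations.

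At $B=0$ the ground state is a unique singlet. For rotors this follows from the Perron–Frobenius theorem. For finite $N$ we argue in the spirit of Ref. [7]. The parities of the three total occupation numbers define four sectors. Each sector is connected by exchanges and pair conversions, so it contains at most one ground state, which is then positive. This excludes total spin $S\ge2$ by dimension. It also excludes $S=1$, whose member along axis 3 changes sign under the basis permutation $\psi_1\leftrightarrow\psi_2$. All singlets lie in one sector, so only one can be a ground state.

### E. The order parameter and the spin gap

The energy density $e(J,B)=\lim E_L/|\Lambda|$ is concave. Define

$$\mathcal Q(J,B)=\{q:\ e(J,B')\le e(J,B)-(B'-B)\cdot q\ \text{ for all }B'\},$$

and let $m(J,B)$ be the largest $|q|$ in this set. The function $m$ is upper semicontinuous. The spontaneous nematic order is $m(J)=m(J,0)$.

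Put $\bar Q=|\Lambda|^{-1}\sum_xQ_x$. For any state $\rho$, unit vector $v$ and $s>0$, the variational principle gives

$$s\,|\rho(v\cdot\bar Q)|\le|\Lambda|^{-1}\big[\rho(H)-\min_\pm E_L(J,B\pm sv)\big].\tag{5}$$

Let $L\to\infty$ and then $s\to0$. It follows that states of bounded excess energy have $|\rho(v\cdot\bar Q)|\le m(J,B)+o(1)$. The same bound holds on average over an ensemble of bounded mean excess energy.

Let $W$ be the average of $Q_x\cdot Q_y$ over bonds. At $B=0$, the limit points of $\langle W\rangle$ lie between the nondecreasing functions $w_\pm(J)=-2\partial_J^\pm e(J,0)$.

The spin gap $\Delta(J)$ is the supremum of those $\mu$ for which

$$\limsup_{L\to\infty}\langle O^\dagger e^{-t(H-E_L)}O\rangle\le\|O\|^2e^{-\mu t}\qquad(t\ge0)$$

for every local polynomial $O$ in the $Q_x^a$ whose average over global spin rotations is zero. This is the infinite volume gap to excitations of nonzero spin.

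## III. PHASE TRANSITION BETWEEN SSMI'S AND NMI'S

### A. Any even number of particles per site

**Theorem.** There is $d_0$ such that, for all $d\ge d_0$ and $N\in\{2,4,\dots,\infty\}$, there is a coupling $J_c$ with $|J_c-J_*|\le Cd^{-1/2}$ and the following properties.

i) For $0<J<J_c$,
$$m(J)=0,\qquad\Delta(J)\ge1.8,\qquad\limsup_{L\to\infty}|\langle Q_0\cdot Q_x\rangle|\le C_d\,e^{-c|x|_\infty},$$
where $C_d$ depends only on $d$.

ii) For $J\ge J_c$, $m(J)\ge c$. For $J>J_c$, also $\liminf_{L\to\infty}\langle|\bar Q|^2\rangle\ge c$.

iii) The energy has a kink: $w_+(J_c)-w_-(J_c)=m(J_c)^2+O(d^{-1/2})>0$.

iv) As $d\to\infty$, $\Delta(J)-\Delta_0(J)\to0$ uniformly in $N$ and in $J<J_c$.

The proof rests on two estimates. The first is a ground state analogue of the bounds of Ref. [12] and is proved in Appendix A. Write $\epsilon_d=C\sqrt{(1+1/J)/d}$.

**Proposition 1.** For $d\ge3$,
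$$|w_+(J)-m(J)^2|\le\epsilon_d,\qquad\liminf_{L\to\infty}\langle|\bar Q|^2\rangle\ge w_-(J)-\epsilon_d .$$
Moreover, there are one-site states $\rho_n$ with $|\rho_n(Q)|\to m(J)$ and $\limsup\rho_n(\mathbf S^2)\le e(J,0)+Jw_+(J)/2$.

The second estimate is the main step. It is proved in Appendix B.

**Proposition 2.** For each $\varepsilon\in(0,\frac13]$ there are $\zeta>0$ and $d_1$, independent of $N$, with the following property. If $d\ge d_1$, $J\le\frac{35}{36}J_s$ and $m(J)<\zeta$, then $m(J)=0$, $\Delta(J)\ge\Delta_0(J)-2\varepsilon$, and correlations decay as in i).

### B. Location and order of the transition

The product of singlets gives $e(J,0)\le0$. Proposition 1 and the definition of $J_*$ then imply

$$(J_*-J)\,m(J)^2\le J\epsilon_d .\tag{6}$$

For $J\ge J_*$, products of the nearly optimal states of Sec. II C give $e(J,0)\le-c(J-J_*)$. Since $e(J,0)\ge-Jw_+/2$,

$$m(J)^2\ge c\,(1-J_*/J)-\epsilon_d .\tag{7}$$

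Apply Proposition 2 with $\varepsilon=\frac13$ when $J\le\frac{35}{36}J_s$. For larger $J$, use Eqs. (4) and (7). We obtain an absolute constant $m_0>0$ such that, for large $d$ and every $J$,

$$m(J)=0\quad\text{or}\quad m(J)\ge m_0 .$$

Set $J_c=\inf\{J:m(J)>0\}$. Upper semicontinuity gives $m(J_c)\ge m_0$. Equations (6) and (7) then give $|J_c-J_*|\le Cd^{-1/2}$.

For $J>J_c$, concavity gives $w_-(J)\ge w_+(J_c)\ge m_0^2-Cd^{-1/2}$. Proposition 1 now yields ii).

For $J<J_c$ we have $m(J)=0$, so $|w_+(J)|\le\epsilon_d$. Letting $J\uparrow J_c$ gives $|w_-(J_c)|\le Cd^{-1/2}$, which proves iii).

Because $m(J)=0$ below $J_c$, Proposition 2 applies there with any fixed $\varepsilon$ once $d$ is large. By Eq. (4), $\Delta_0(J_*)\ge\sqrt{10/3}>1.82$. This proves i) and the lower bound in iv).

### C. Upper bound on the spin gap

Let $J<J_c$. With sums over a fixed cube, put
$$Y=\sum_xQ_x^1,\qquad X=\sum_xi\big(|1\rangle\langle0|-|0\rangle\langle1|\big)_x .$$
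For $\mu<\Delta(J)$, the spectral weight of $Y\Psi$ at excitation energies below $\mu$ is $o(1)$. The Cauchy–Schwarz inequality gives

$$\mu^2|\langle[Y,X]\rangle|^2\le\langle[Y,[H,Y]]\rangle\,\langle[X,[H,X]]\rangle+o(1).$$

Also $\langle\mathbf S_x^2\rangle\le Jw_+/2+o(1)\le Cd^{-1/2}$. Every two-site density matrix is therefore within $Cd^{-1/4}$ of the product of singlets in trace norm.

In that product state, and up to boundary terms, the three commutator expectations per site have moduli $2\sqrt\kappa$, $12\kappa$ and $12-4\kappa J$. Enlarging the cube gives

$$\Delta(J)^2\le36-12\kappa J+Cd^{-1/4}=\Delta_0(J)^2+Cd^{-1/4}.$$

This completes the proof of the theorem. ∎

### D. Two particles per site and the large $N$ limit

For $N=2$ the limits are explicit. Here $\kappa=\frac13$ and $J_s=9$. Rotate a unit tensor $v$ to diagonal form, with entries $v_\alpha$. The compression of $v\cdot Q$ to the spin-two states has eigenvalues $-v_\alpha/2$ and $\pm1/\sqrt6$, so its norm is $1/\sqrt6$. Hence

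$$|\rho(Q)|\le2\sqrt{p(1-p)/3}+p/\sqrt6\le\sqrt{3p/2},$$

and the last inequality is strict unless $p=0$ or $p=\frac19$. Since $\rho(\mathbf S^2)=6p$, we get $J_*\ge8$. The trial state of Sec. II C attains this value.

At $J_c$, the states of Proposition 1 satisfy $6p-4m^2\le Cd^{-1/2}$ in the limit, with $m\ge m_0$. This forces $p\to\frac19$ as $d\to\infty$. Therefore

$$J_c\to8,\qquad\sqrt{3/2}\;m(J_c)\to\tfrac12 .$$

These are the values $\tilde\eta=1$ and $\tilde Q=\frac12$ found variationally in Ref. [3]. The spin gap just below the transition tends to $2E_s$.

For $N=\infty$ we have $J_s=45/2$ and $J_*\le245/12\approx20.42$. The numerical estimate $\eta=10.0965$ of Ref. [3] corresponds to $J\approx20.19$.

## IV. CONCLUSIONS

In sufficiently high finite dimension, fluctuations neither round the singlet–nematic transition nor produce a weakly ordered phase next to it. The spin gap stays open up to the coupling at which nematic order appears with a jump.

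We have not bounded the gap to singlet excitations, nor reached $d=2,3$. The dipolar exchange at finite $N$ breaks the reflection positivity behind Eq. (A1), so including it requires a substitute for that inequality.

## APPENDIX A: SPIN FLUCTUATIONS IN MOTT STATES

### 1. Gaussian domination

Let $P$ be the operator that averages over nearest neighbors. Its Fourier multiplier is $\gamma=d^{-1}\sum_i\cos k_i$. Below, $\int$ denotes the normalized integral over the Brillouin zone.

Pairing opposite steps of a closed walk gives $\int\gamma^{2n}\le(2n-1)!!\,z^{-n}$. The integral $\int(1-\gamma)^{-n}$ is finite for $d>2n$, and it is nonincreasing in $d$ by Jensen's inequality. By Cauchy–Schwarz,

$$\mathcal I:=\int\gamma^8(1-|\gamma|)^{-3}\le Cd^{-4}\qquad(d\ge13).$$

We use the following result of Dyson, Lieb and Simon [8]. Let $K_x$ and $Q_x^a$ be copies of real symmetric one-site matrices on an even torus. Then the lowest eigenvalue of

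$$\sum_xK_x+\frac J{2z}\sum_{\langle xy\rangle,a}(Q_x^a-Q_y^a-f_x^a+f_y^a)^2$$

is minimized over real $f$ at $f=0$.

Equation (1) has this form. Expanding the square gives, for real $\varphi$ with $\sum_x\varphi_x=0$,

$$H-E_L\ge\sum_x\varphi_xQ_x^a-\frac1{2J}\big(\varphi,(1-P)^{-1}\varphi\big).\tag{A1}$$

For rotors, first restrict each site to $S\le S_{\max}$ and then remove the cutoff by the variational principle.

### 2. Proof of Proposition 1

Let $f$ be a real normalized eigenfunction of $P$ with eigenvalue $\gamma\ne1$, and let $X=\sum_xf_xQ_x^a$. Equation (A1) gives $\rho(X)^2\le2\rho(H-E_L)/[J(1-\gamma)]$ in every state.

Apply this to $(1+tX)\Psi$, for any ground state $\Psi$, and let $t\to0$. With Eq. (2) we obtain the infrared bound [9]
$$\langle X^2\rangle\le C\sqrt{(1+1/J)/(1-\gamma)} .$$
Now $W-|\bar Q|^2=|\Lambda|^{-1}\sum_{f,a}\gamma X^2$, and $\int|\gamma|(1-\gamma)^{-1/2}\le Cd^{-1/2}$. Hence

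$$\big|\langle W\rangle-\langle|\bar Q|^2\rangle\big|\le\epsilon_d+o(1).\tag{A2}$$

Next we show $\langle|\bar Q|^2\rangle\le m^2+o(1)$, a bound of the type in Ref. [15]. For a unit vector $v$ and a real polynomial $F$, the vector $F(v\cdot\bar Q)\Psi$ has bounded excess energy. By Eq. (5), any limiting distribution $\nu$ of $v\cdot\bar Q$ obeys $|\int sF^2d\nu|\le m\int F^2d\nu$. It is therefore supported in $[-m,m]$, and $\langle(v\cdot\bar Q)^{2n}\rangle\le m^{2n}+o(1)$.

Average over $v$, using that the components of $\bar Q$ commute up to $O(1/|\Lambda|)$. Jensen's inequality gives $c_n\langle|\bar Q|^2\rangle^n\le m^{2n}+o(1)$, where $c_n$ is the spherical average of $v_1^{2n}$. Since $c_n^{1/n}\to1$, the bound follows.

At $B=0$ we now have $w_--\epsilon_d\le\liminf\langle|\bar Q|^2\rangle\le m^2$. Approaching $J$ from above and using upper semicontinuity gives $w_+\le m^2+\epsilon_d$.

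Finally, choose $q\in\mathcal Q(J,0)$ with $|q|=m(J)$, and take ground states at $B=sq$. Let $L\to\infty$ and then $s\downarrow0$ along subsequences. By concavity, $|\langle\bar Q\rangle|\to m(J)$, and $\langle W\rangle$ tends to a number at most $w_+$. Equation (A2) gives $w_+\ge m^2-\epsilon_d$. The site-averaged one-site density matrices of these states are the required $\rho_n$. ∎

### 3. Local stability of the singlet

Put $h_x=(PQ)_x$ and $g=\sum_{n\ge1}P^n$ on $\mathbb Z^d$. For a finite set $A$, define

$$\mathcal H_A=\sum_{x\in A}\sum_a|h_x^a|,\qquad G(A)=\sum_{x,y\in A}g(x-y).$$

**Lemma.** Given $\lambda\ge1$ and $0<\delta<1$, there is $\zeta>0$ with the following property. Suppose that $J\le J_s$, and that each of $1/d$, $|B|$, $m(J,B)$ and $G(A)/|A|$ is at most $\zeta$. Then, for all large $L$,

$$H-E_L\ge(1-\delta)\sum_{x\in A}\mathbf S_x^2+\lambda J\mathcal H_A-\delta|A| .\tag{A3}$$

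*Proof.* Fix $a$ and $\lambda'\ge1$, and put $\xi=z^{-1/3}$. We first show that

$$H-E_L\ge\lambda'J\sum_{x\in A}|h_x^a|-\big[\lambda'J(m+2\xi)+C\xi\big]|A|-\tfrac12\lambda'^2J\,G(A)-o(1),\tag{A4}$$

where $m=m(J,B)$. Since $|h_x^a|\le1$, it suffices to consider states $\rho$ with $\rho(H-E_L)\le\lambda'J|A|$.

Measure the commuting operators $h_x^a$, $x\in A$, with Gaussian resolution $\xi$; this is a form of IMS localization. The Kraus operators are

$$\prod_{x\in A}(2\pi\xi^2)^{-1/4}e^{-(h_x^a-\phi_x)^2/4\xi^2},\qquad\phi\in\mathbb R^A .$$

The averaged channel is the exponential of $-(8\xi^2)^{-1}\sum_x[h_x^a,[h_x^a,\cdot\,]]$. By Eq. (2), it raises the mean energy by at most $C|A|/(z\xi^2)=C\xi|A|$.

Let $\rho_\phi$ be the state after outcome $\phi$. Set $s_x=\operatorname{sgn}\phi_x$ on $A$ and $s_x=0$ elsewhere. We have $|h_x^a|\le s_xh_x^a+2|h_x^a-\phi_x|$, and the mean of $\rho_\phi(|h_x^a-\phi_x|)$ over outcomes is at most $\xi$.

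Apply Eq. (A1) to $\rho_\phi$, with $\varphi$ equal to $\lambda'JPs$ minus its spatial mean. The quadratic term is at most $\frac12\lambda'^2JG(A)+o(1)$. Subtracting the spatial mean costs at most $\lambda'J|A|\,|\rho_\phi(\bar Q^a)|$, whose average over outcomes is at most $\lambda'J|A|m+o(1)$ by Eq. (5). The measurement leaves the distribution of $h_x^a$ unchanged, so averaging over $\phi$ proves Eq. (A4).

Now write $H=H_{\Lambda\setminus A}+\sum_{x\in A}\mathbf S_x^2+V_A$, where $V_A$ contains the bond and field terms touching $A$. A trial state with singlets on $A$ shows that $H_{\Lambda\setminus A}\ge E_L$. Also $\pm Q_x^ah_x^a\le|h_x^a|$, and $A$ contains at most $zG(A)$ bonds. Thus

$$H-E_L\ge\sum_{x\in A}\mathbf S_x^2-J\mathcal H_A-5JG(A)-|B||A| .\tag{A5}$$

Take $\lambda'=5(\lambda+1)/\delta$. Add $(1-\delta)$ times Eq. (A5) to $\delta$ times the average of Eq. (A4) over $a$. For small $\zeta$ this gives Eq. (A3). ∎

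## APPENDIX B: PARITY LINES AND THE SPIN GAP

We prove Proposition 2. Constants may now depend on $\varepsilon$. Take $B=(b,0,0,0,0)$, with $b\ge0$ so small that $b\le\zeta$ and $m(J,B)\le\zeta$. This is possible by upper semicontinuity.

### 1. Choice of constants

Put $\mu=\Delta_0(J)-\varepsilon$, which is at least $\frac23$. Since $12\kappa J=36-\Delta_0^2$, we have $12\kappa J/(36-\mu^2)\le36/(36+\varepsilon^2)$.

We can therefore choose $T$ large, then $\delta<\varepsilon/16$ small, and $\theta\in(\frac12,1)$, all depending only on $\varepsilon$, such that

$$J\kappa'\,\frac{2\nu}{\nu^2-\mu^2}\le\theta^2,\qquad\text{where}\quad\nu=6-8\delta,\quad\kappa'=e^{4T\delta}(\kappa+10e^{-T/2}).\tag{B1}$$

Choose an integer $M$ with $\theta^M\le e^{-6}$. Take $\zeta$ from the Lemma with $\lambda=1+e^T$; it will be decreased once more in step 5. The dimension is chosen last.

### 2. The expansion

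Let $\sigma_x=\pm1$ be the parity of site $x$ under $\psi_1\to-\psi_1$, or $n_1\to-n_1$. The operators $Q^1,Q^2$ reverse it and the other components preserve it. So $H=H_{\rm e}-V_{\rm o}$, where $H_{\rm e}$ commutes with every $\sigma_x$ and

$$V_{\rm o}=\frac Jz\sum_{\langle xy\rangle}\sum_{a=1,2}Q_x^aQ_y^a+b\sum_xQ_x^1 .$$

Consider an imaginary time correlation function of one or two monomials in the $\hat Q_{x,\alpha\beta}$, placed at integer times. We call these monomials sources. Insert factors $e^{-t(H-E_L)}$ next to both copies of $\Psi$, long enough to contain everything constructed below.

Expand in $V_{\rm o}$ by the Dyson series, and resolve the parities at the initial time. A configuration consists of initial parities, field vertices, and bond vertices with labels $a\in\{1,2\}$. We call the bond vertices bridges. By Sec. II D, **every configuration has nonnegative weight**.

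The time intervals on which sites are odd are joined by the bridges into disjoint lines. A line is closed, or it ends at sources, field vertices or the time boundaries.

Measure space-time distances by $\max(|t|,|x|_\infty/M)$, and define scales

$$r_0=d^2,\qquad s_j=\lceil d(3/2)^j\rceil,\qquad r_{j+1}=2r_j+s_j+1 .$$

Then $2^jd^2\le r_j\le2^j(d^2+2d+2)$. We will prove that, for each $j$ and all large $L$,

$$\text{weight}\{\text{a line from a source reaches distance }r_j\}\le C_Oe^{-(\mu-\varepsilon)r_j},\tag{B2}$$

where $C_O$ depends only on the sources and on $\varepsilon$.

### 3. Pieces and families

A point on a directed line is a *node* if its time is an integer or if the line is about to cross a bridge there.

A *piece* starts at a node, called its root. It stops when its time displacement reaches $\pm r_0$, or just after its $Mr_0$-th bridge, whichever comes first. It consists of $n\le Mr_0+1\le d^3$ intervals on the sites $x_1,\dots,x_n$ of a nearest neighbor walk. Their lengths are $\tau_1,\dots,\tau_n$, and the first and last may be zero. The bridges have labels $a_1,\dots,a_{n-1}$.

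Following the scheme of Ref. [14], a $0$-family is a piece. A $(j+1)$-family is a pair of $j$-families at mutual distance at least $s_j$, whose roots are within $r_{j+1}$ of each other. Its root is that of its first member.

A directed line that starts at a node, and is stopped on first reaching distance $r_j$, contains a $j$-family rooted at that node. This is clear for $j=0$. For $j+1$, the initial part of the line supplies one $j$-family. Running backward from the end, we meet a node within distance one, and the reversed line supplies a second. Their separation is at least $r_{j+1}-1-2r_j=s_j$.

By positivity, the weight in Eq. (B2) is at most the sum, over families, of the weight of the configurations containing that family.

### 4. Families are sparse

Call interval $i$ of a piece *regular* if $1<i<n$ and the piece visits $x_i$ only once. Attach to each regular interval two *windows* of length $T$ on the same site, one immediately before it and one immediately after it.

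At time $t$, call a site *marked* if it lies in an interval of the family. Let $A(t)$ be the set of sites that are marked or in a window. We claim

$$G(A(t))\le Cd^{-1/9}|A(t)| .\tag{B3}$$

The part $A$ belonging to one piece has $|A|\le d^3$. Split $G(A)=\int|\hat 1_A|^2\gamma/(1-\gamma)$ at $\gamma=d^{-1/9}$. This gives

$$G(A)\le2d^{-1/9}|A|+|A|^2d^{8/9}\mathcal I\le Cd^{-1/9}|A| .$$

Relative to a given piece, the others form groups of $2^i$ pieces at distance at least $s_i$, for $i=0,1,\dots$. Take $d>2T$. If a piece in the $i$th group contributes to $A(t)$ together with the given piece, their contributions are at spatial distance at least $s_i$.

For $|x|_\infty\ge s\ge8$ we have $g(x)\le\sum_{n\ge s}\int|\gamma|^n\le Cs^{-2}\mathcal I$. The cross terms are therefore at most $C\sum_i2^id^3s_i^{-2}\mathcal I\le Cd^{-3}$ per site. This proves Eq. (B3).

For large $d$, the Lemma thus applies to every $A(t)$. At fixed $j$ only finitely many sets occur, so one lower bound on $L$ serves for all of them.

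### 5. The weight of a family

Fix a family and sum the Dyson series over all other vertices. The result is a time ordered matrix element in $\Psi$. It contains the sources, a factor $(J/z)Q_x^aQ_y^a$ for each bridge of the family, and projectors onto $\sigma_x=-1$ at marked sites. Between insertions the generator $H(t)$ is $H-E_L$ with the terms of $V_{\rm o}$ touching marked sites removed.

We estimate the evolving vector $\psi(t)$ in the weighted norm $\|D(t)\psi(t)\|$, where $D=\bigotimes_xD_x$. Consider a regular interval $(s,s')$ on site $x$. Let $a$ and $a'$ be the labels of the bridges at $s$ and $s'$, and put $\Pi_a=|a\rangle\langle a|$. Set

$$D_x(t)=\begin{cases}\Pi_0+e^{t-s+T}(1-\Pi_0),&s-T<t<s,\\ \Pi_a+e^{T/2}(1-\Pi_a),&s<t<s',\\ \Pi_0+e^{t-s'-T}(1-\Pi_0),&s'<t<s'+T.\end{cases}$$

In all other cases $D_x=1$. Each $D_x$ commutes with $\mathbf S_x^2$ and $\sigma_x$, and $\|D_x\|\|D_x^{-1}\|\le e^T$.

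*Insertions.* At the two ends of a regular interval,

$$\|D_x(s^+)Q^aD_x(s^-)^{-1}\|\le\sqrt\kappa+e^{-T/2},$$
$$\|D_x(s'^+)Q^{a'}D_x(s'^-)^{-1}\|\le\sqrt\kappa\,\delta_{aa'}+2e^{-T/2}.$$

The product of these norms is at most $\kappa\delta_{aa'}+5e^{-T/2}$. Every other bridge end costs at most one, and the sources cost at most $C_O$.

*Evolution.* Write $A=A(t)$. Only the terms in $V_A$ can fail to commute with $D$. The Hermitian part of $DH(t)D^{-1}$ is therefore

$$H-E_L-J\sum_{x\in A}\sum_aY_x^ah_x^a+R_A .$$

Here $Y_x^a$ is Hermitian, acts on site $x$, and has norm at most $1+e^T=\lambda$. The remainder $R_A$ comes from the field and from bonds inside $A$, and $\|R_A\|\le Ce^{2T}(G(A)+b|A|)$. After decreasing $\zeta$, this is at most $\delta|A|$.

Since $Y_x^a$ commutes with $h_x^a$, we have $Y_x^ah_x^a\le\lambda|h_x^a|$. Equation (A3) then bounds the Hermitian part below by $(1-\delta)\sum_{x\in A}\mathbf S_x^2-2\delta|A|$.

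On a window, $\dot D_xD_x^{-1}=1-\Pi_0\le(1-\delta)\mathbf S_x^2$. On a marked site, odd parity gives $\mathbf S_x^2\ge6$. Hence $\|D\psi\|$ decays at rate at least $\nu$ for each marked site, and grows at rate at most $2\delta$ for each window site.

The weight of the family is thus at most $C_O$ times the product, over its pieces, of

$$\Big(\frac Jz\Big)^{n-1}\prod_{i=1}^ne^{-\nu\tau_i}\prod_{i\ \rm regular}e^{4T\delta}\big(\kappa\,\delta_{a_{i-1}a_i}+5e^{-T/2}\big).\tag{B4}$$

### 6. Summation

Let $F_j$ be the sum of these products over all $j$-families whose root lies in a given cell $\{x\}\times[l,l+1)$, with $l$ an integer. The sum includes integration over the bridge times. We first estimate $F_0$.

*Labels.* The sum over labels gives a factor $\kappa'$ for each regular interval. It gives $2\le15\kappa'$ for each other interior interval, and an overall factor $2$. The number of irregular interior intervals is at most $2K$, where $K$ counts the steps at which the walk returns to an earlier site.

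*Sites.* With the factor $z^{-(n-1)}$, the sum over sites is an expectation for simple random walk. Given the walk up to eight steps earlier, a step is a return with probability at most $8/z+d^3\int\gamma^8\le C/d$. Hölder's inequality over the eight residue classes of steps gives

$$\mathbb E\,15^{2K}\le(1+C/d)^n\le\theta^{-n}$$

for large $d$.

*Times.* Suppose the piece stops at time displacement $\pm r_0$. Insert $1=e^{-\mu r_0}\prod_ie^{\pm\mu u_i}$, where $u_i=\pm\tau_i$ are the signed time increments. Each free increment contributes

$$\int_{\mathbb R}e^{-\nu|u|\pm\mu u}\,du=\frac{2\nu}{\nu^2-\mu^2}.$$

The last increment contributes at most one, as does the starting time of a piece that begins with a bridge. By Eq. (B1), these pieces contribute at most $Ce^{-\mu r_0}\sum_n\theta^n$.

The pieces stopped after $Mr_0$ bridges contribute at most $C\theta^{Mr_0}\le Ce^{-6r_0}$. Hence $F_0\le Ce^{-\mu r_0}$.

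Choosing the cell of the second root gives $F_{j+1}\le(3Mr_{j+1})^{d+1}F_j^2$. Iterating,

$$2^{-j}\log F_j\le-\mu d^2+Cd\log d .$$

Since $r_j\le2^j(d^2+2d+2)$, Eq. (B2) follows for large $d$.

### 7. Consequences

*Absence of order.* Take the single source $Q_0^1$. Its line either reaches distance $r_j$ or ends at a field vertex within that distance. The weight of the second event is at most $b$ times a two-point function, of modulus at most one, summed and integrated over that region. Thus

$$\limsup_{L\to\infty}\langle Q_0^1\rangle\le Ce^{-r_j/3}+b\,(3Mr_j)^{d+1}.$$

For $b>0$, concavity shows that the left side bounds the first component of every $q\in\mathcal Q(J,0)$. Let $b\downarrow0$ and then $j\to\infty$, to obtain $q^1\le0$.

The set $\mathcal Q(J,0)$ is rotation invariant, and $q^1$ averages to zero over each orbit. So $q^1$ vanishes on the whole orbit. The spin-two representation is irreducible, so $q=0$. Hence $m(J)=0$.

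*The gap.* Set $b=0$. Let $O$ be a monomial that is odd under $\prod_x\sigma_x$. Place $O$ at time $0$ and $O^\dagger$ at time $r_j$. An odd number of line ends lie on $O$, so some line from $O$ reaches $O^\dagger$ or a time boundary.

Equation (B2) therefore bounds $\langle O^\dagger e^{-r_j(H-E_L)}O\rangle$. Since $j$ is arbitrary, the spectral weight of $O\Psi$ below any $\mu'<\mu-\varepsilon$ tends to zero as $L\to\infty$.

This property is preserved by linear combinations and, because $\Psi$ is a singlet, by rotations. At even filling, $\prod_x\sigma_x$ is the rotation by $\pi$ about axis 1. Every nontrivial irreducible representation of $SO(3)$ contains a vector that is odd under this rotation. The rotated odd monomials therefore span all local polynomials with zero rotational average. Hence $\Delta(J)\ge\mu-\varepsilon=\Delta_0(J)-2\varepsilon$.

*Spatial decay.* By symmetry, $\langle Q_0\cdot Q_x\rangle=5\langle Q_0^1Q_x^1\rangle\ge0$. The line from the origin must reach $x$ or a time boundary. Apply Eq. (B2) with the largest $j$ such that $r_j\le|x|_\infty/M$, and use $r_{j+1}\le3r_j$. Distances below $Mr_0$ are absorbed into $C_d$. This completes the proof of Proposition 2. ∎
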